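\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\pset}{\mathcal{P}}
\newcommand{\sset}{\mathcal{S}}

\title{A Short Proof of the Multi-transversal Theorem for Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu(G)$ be the largest number of edge-disjoint triangles in a graph $G$. Tuza conjectured that $2\nu(G)$ edges always suffice to meet every triangle. Chalermsook, Khuller, Sukprasert and Uniyal proved a relaxation: for every $k\ge 2$, some multi-set of at most $2k\nu(G)$ edges meets every triangle at least $k$ times, and such a multi-set can be found efficiently together with a packing that certifies the bound. Their proof for $k=2$ takes two discharging procedures and a long case analysis.

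We give a short, self-contained proof of the whole theorem, including its algorithmic part. We pack triangles and copies of $K_4$ together, maximizing first the number of cliques and then the number of $K_4$'s. For $k=2$, such a packing directly yields two solutions whose average size is within the bound.
\end{abstract}

\section{Introduction}

Packing and covering problems come in dual pairs, and a basic question about such a pair is how far apart the two optima can be. For matchings and covers in an $r$-uniform hypergraph the ratio is at most $r$, and any improvement has to come from additional structure. The triangles of a finite simple graph $G$ are a well-known test case. Write $\nu(G)$ for the maximum size of a family of edge-disjoint triangles, and $\tau(G)$ for the minimum size of an edge set that meets all triangles. Tuza~\cite{Tuza81,Tuza90} conjectured that the trivial bound $\tau(G)\le 3\nu(G)$ can be improved to $\tau(G)\le 2\nu(G)$.

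The conjecture is known for several classes, including planar graphs~\cite{Tuza90} and graphs of maximum average degree below $7$~\cite{Puleo}. For general graphs, Haxell's factor $66/23$~\cite{Haxell} was recently lowered by Yi~\cite{Yi}, Wang~\cite{Wang1} and Vuong~\cite{Vuong}, who reached $8/3$. Krivelevich~\cite{Kri} showed that the factor $2$ is correct if edges may be taken fractionally.

\subsection{Our contributions}

For a multi-set $F$ of edges and a triangle $t$, let $F(t)$ be the number of elements of $F$ that are edges of $t$, counted with multiplicity. We call $F$ a \emph{$k$-multi-transversal}, or a multi-transversal \emph{of order $k$}, if $F(t)\ge k$ for every triangle $t$. Let $\tau_k^*(G)$ be the minimum of $|F|/k$ over all such $F$. Tuza's conjecture concerns $k=1$. We give a new proof of the following theorem, which settles all other orders.

\begin{theorem}[Chalermsook, Khuller, Sukprasert and Uniyal~\cite{CKSU}]\label{thm:main}
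Every graph $G$ satisfies $\tau_k^*(G)\le 2\nu(G)$ for every integer $k\ge2$. Moreover, a family $\mathcal V$ of edge-disjoint triangles and a $k$-multi-transversal $F$ with $|F|\le 2k|\mathcal V|$ can be found in polynomial time.
\end{theorem}

The proof relies on no earlier result. Apart from counting, it uses only exchanges that remove at most five cliques from a packing.

\subsection{Comparison with the original proof}

As in~\cite{CKSU}, it is enough to treat the orders two and three, and the main difficulty is order two. The original proof fixes a triangle packing and moves weight along alternating chains of triangles. It then runs a second procedure, Discharge-and-Pin, and verifies the outcome through eight technical claims, each with its own case analysis.

We replace all of this by two steps. First, we allow copies of $K_4$ in the packing and prefer them to triangles. One lemma about such packings (Lemma~\ref{lem:forced}) takes the place of the chains. Second, we write down two multi-transversals and bound the sum of their sizes. This takes the place of Discharge-and-Pin.

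Several ingredients come from~\cite{CKSU}: local search combined with a charging argument, the reduction to two orders, the dichotomy in Corollary~\ref{cor:structure} (there for triangle packings), and the use of a $4$-cycle to cover a $K_4$ twice. Our argument for order three is a streamlined form of theirs, and it also treats a configuration that seems to have been missed there (see the end of Section~\ref{sec:three}).

\subsection{Further related work}

The idea of working with a mixed family of edge-disjoint triangles and $K_4$'s is not new. Such families appear in the stability theorem of Haxell, Kostochka and Thomass\'e~\cite{HKT} for fractional covers, and Vuong~\cite{Vuong} also switches between the faces of edge-disjoint $K_4$'s. The auxiliary family $\sset$ of Section~\ref{sec:three} goes back to Haxell~\cite{Haxell}. Extremal choices of packings and averaging over several covers are standard in this area~\cite{Haxell,Wang1,Vuong}. Wang~\cite{Wang2} recently gave a short proof of a hypergraph generalization of Krivelevich's bound. That proof goes through linear programming duality and does not control the denominators of the weights, so it does not give Theorem~\ref{thm:main}.

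\section{Overview of the proof}

\subsection{The setup}

A \emph{clique packing} is a family $\pset=\pset_3\cup\pset_4$ of pairwise edge-disjoint subgraphs of $G$, where $\pset_3$ consists of triangles and $\pset_4$ of copies of $K_4$. Two members have at most one vertex in common. The \emph{value} of $\pset$ is the pair $(|\pset|,|\pset_4|)$, and values are compared lexicographically. We call $\pset$ \emph{stable} if no clique packing of larger value can be obtained from it by removing at most five members and inserting at most six.

\begin{proposition}\label{prop:orders}
Let $\pset$ be a stable clique packing. For $k=2$ and for $k=3$, a $k$-multi-transversal of size at most $2k|\pset|$ exists and can be computed from $\pset$ in polynomial time.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:orders}]
Start with the empty packing and apply improving exchanges of the above size until none is left. There are polynomially many exchanges to try at each step, and at most $(|E(G)|+1)^2$ possible values. So we reach a stable $\pset$ in polynomial time. Form $\mathcal V$ by taking one triangle from each member, so that $|\mathcal V|=|\pset|\le\nu(G)$. Write $k=2a+3b$ with integers $a,b\ge0$. The sum of $a$ copies of the multi-transversal of order two and $b$ copies of the one of order three has order $k$ and size at most $2k|\mathcal V|$.
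\end{proof}

For the rest of the paper we fix a stable $\pset$. An edge is \emph{hard} if it lies in a member of $\pset_3$, \emph{soft} if it lies in a member of $\pset_4$, and \emph{free} otherwise. A \emph{page} of $\psi\in\pset_3$ is a triangle that has exactly one hard edge, and has it in $\psi$. This edge is the \emph{base} of the page. The opposite vertex, which lies outside $\psi$, is its \emph{anchor}. A page is \emph{free} if both edges at its anchor are free.

\begin{lemma}[Exchanges]\label{lem:exchange}
\leavevmode
\begin{enumerate}
\item[(a)] A triangle with no hard edge is contained in a member of $\pset_4$.
\item[(b)] Any two pages of the same $\psi\in\pset_3$ share an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $t$ is a counterexample. Then each $Q\in\pset_4$ contains at most one edge of $t$. Whenever $Q$ contains such an edge, shrink $Q$ to a triangle by deleting one end of that edge. Now $t$ can be inserted, which increases $|\pset|$.

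(b) Suppose $\omega$ and $\omega'$ are edge-disjoint pages of $\psi$. Each of their four non-hard edges has an end in $\psi$. If $Q\in\pset_4$ contains some of these edges, then they all pass through the unique common vertex of $Q$ and $\psi$. Shrink $Q$ to a triangle by deleting this vertex. After at most four such steps we can replace $\psi$ by $\omega$ and $\omega'$, which increases $|\pset|$.
\end{proof}

We say that $\psi=abc\in\pset_3$ is \emph{coned} if its pages are exactly $abx$, $acx$ and $bcx$ for some vertex $x$. We then call $x$ the \emph{anchor} of $\psi$, and $xa,xb,xc$ its \emph{spokes}.

\begin{corollary}[Structure of pages]\label{cor:structure}
If $\psi\in\pset_3$ is not coned, then all its pages have the same base. If it is coned, then at least one of its spokes is soft.
\end{corollary}

\begin{proof}
Two pages $abx$ and $acy$ with different bases can share an edge only if $x=y$. So if two bases occur, Lemma~\ref{lem:exchange}(b) shows that all pages of $\psi=abc$ have the same anchor $x$. The edges $xa,xb,xc$ are then present and not hard, so $\psi$ is coned. If all three were free, replacing $\psi$ by the clique $abcx$ would preserve $|\pset|$ and increase $|\pset_4|$.
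\end{proof}

\subsection{A warm-up: no coned triangles}

For order $k$, each member of $\pset$ has a budget of $2k$ edges. Suppose that $k=2$ and no triangle is coned. Let each $Q\in\pset_4$ buy a $4$-cycle of $Q$. Let each $\psi\in\pset_3$ buy its three edges and, if it has pages, a second copy of their base. Then every triangle is met twice.

A coned triangle does not fit this scheme. It needs two of its spokes, but after buying its own edges it can afford only one. In Section~\ref{sec:two} we choose the $4$-cycles so that, on average, they supply the other.

\section{Multi-transversals of order three}\label{sec:three}

Call $\psi\in\pset_3$ \emph{thick} if it has at least two free pages, and \emph{thin} otherwise. A coned triangle has a soft spoke and hence at most one free page. So all pages of a thick triangle have the same base. Let $\sset$ be a maximal family of pairwise edge-disjoint free pages of thin triangles, chosen greedily.

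Two members $uvp$ and $uwq$ of $\pset_3$ are \emph{twins} if the free pages of $uvp$ are exactly $vpw$ and $vpq$, and those of $uwq$ are exactly $wqv$ and $wqp$. Twins are thick. A triangle has at most one twin, because its free pages determine the edge $wq$.

\subsubsection*{Charge distribution}

Start $F$ with one copy of each hard edge and each soft edge. Then add edges by the following rules.
\begin{enumerate}
\item A thick triangle adds two copies of the base of its pages.
\item A thin triangle that has a page in $\sset$ adds the three edges of that page.
\item Any other thin triangle adds its own three edges.
\item In each pair of twins, one of the two adds its two edges at their common vertex.
\end{enumerate}
Before Rule~4, a thick triangle accounts for five elements and every other member of $\pset$ for six. Each pair of twins can therefore pay for Rule~4, and $|F|\le 6|\pset|$.

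\subsubsection*{Analysis}

We show that $F(t)\ge3$ for every triangle $t$. This is clear if $t$ has no free edge. Otherwise, by Lemma~\ref{lem:exchange}(a), $t$ has one or two hard edges.

\paragraph{One hard edge.} Here $t$ is a page of some $\psi\in\pset_3$.
\begin{itemize}
\item If Rule~1 applies to $\psi$, then $F$ has three copies of the base of $t$.
\item Suppose Rule~2 applies, with page $\omega\in\sset$. If $t=\omega$, we are done. Otherwise $t$ is not a free page, since $\psi$ is thin. Its hard edge and its soft edge give two elements, and Rule~2 gives a third because $t$ shares an edge with $\omega$ by Lemma~\ref{lem:exchange}(b).
\item If Rule~3 applies, then $F$ has two copies of the base of $t$. Either $t$ has a soft edge, or it is a free page and so shares an edge with a member of the maximal family $\sset$. In both cases we get a third element.
\end{itemize}

\paragraph{Two hard edges.} Write $t=uvw$ with $vw$ free, and let $\psi_1=uvp$ and $\psi_2=uwq$ be the members of $\pset_3$ containing $uv$ and $uw$. These members are different, so $u,v,w,p,q$ are distinct. Assume for contradiction that Rules~1--4 add no edge of $t$. Then Rule~3 applies to neither $\psi_i$, and each $\psi_i$ has a free page $\omega_i$ that is edge-disjoint from $t$. Indeed, under Rule~2 we take the page in $\sset$. Under Rule~1 the base is not in $t$, and at most one free page contains $vw$.

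For \emph{every} such choice, $\omega_1$ and $\omega_2$ share an edge, since otherwise we could replace $\psi_1,\psi_2$ by $t,\omega_1,\omega_2$. The shared edge is free, so in each of the two pages it joins the anchor to an end of the base.

Suppose first that the two pages have the same anchor $x$. The shared edge then joins $x$ to a vertex of both $\psi_1$ and $\psi_2$, so it is $ux$. Hence $\omega_1=upx$ and $\omega_2=uqx$. These pages cannot both belong to $\sset$, so one of the two triangles, say $\psi_1$, is thick. It has another free page $upy$, and $y\notin\{w,q\}$ because $uy$ is free. This page meets $t$ and $\omega_2$ only in the vertex $u$, contrary to the previous paragraph.

So the anchors differ, and the shared edge joins them. In particular, the anchor of $\omega_1$ is $w$ or $q$. Since $uw$ and $uq$ are hard, the base of $\omega_1$ is $vp$. Since $\omega_1$ avoids the edge $vw$, we get $\omega_1=vpq$. By symmetry, $\omega_2=wqp$. Thus $vw,vq,pw,pq$ are all free, and $vpw$ and $vpq$ are free pages of $\psi_1$. There is no further free page, as it would have base $vp$ and could have been chosen as $\omega_1$. The same reasoning applies to $\psi_2$, so $\psi_1$ and $\psi_2$ are twins. But then Rule~4 adds $uv$ or $uw$, a contradiction.

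This proves Proposition~\ref{prop:orders} for $k=3$. \qed

\begin{remark}
Twins do occur: take two edge-disjoint triangles $uvp$ and $uwq$ in $K_5$. This configuration appears to be absent from the classification of type-$[1,1]$ triangles in Section~3 of the arXiv version of~\cite{CKSU}, whose weights give the triangle $uvw$ only $2/3$. Rule~4 repairs this with weight that is left unspent there.
\end{remark}

\section{Multi-transversals of order two}\label{sec:two}

By Corollary~\ref{cor:structure}, every coned triangle has a soft spoke. Call an edge \emph{forced} if it is the only soft spoke of some coned triangle.

\begin{lemma}[Forced edges]\label{lem:forced}
The forced edges of any $Q\in\pset_4$ form a matching.
\end{lemma}

\begin{proof}
Let $Q=uvv'w$, and suppose that $uv$ and $uv'$ are the only soft spokes of the coned triangles $\psi$ and $\psi'$, respectively. Then $\psi\ne\psi'$. Let $K$ and $K'$ be the copies of $K_4$ formed by $\psi$ and $\psi'$ with their anchors. Each of them has just one soft edge, so
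\[
V(K)\cap V(Q)=\{u,v\}\qquad\text{and}\qquad V(K')\cap V(Q)=\{u,v'\}.
\]
If $K$ and $K'$ are edge-disjoint, replace $Q,\psi,\psi'$ by $K$, $K'$ and the triangle $vv'w$. This preserves $|\pset|$ and increases $|\pset_4|$, contrary to stability.

Otherwise $K$ and $K'$ have a common vertex $y\ne u$, which lies outside $Q$. The edge $uy$ is not hard, since it would then belong to both $\psi$ and $\psi'$. So $uv$ and $uy$ are both spokes of $\psi$, and the anchor of $\psi$ is $u$. Likewise, the anchor of $\psi'$ is $u$. Hence $\psi=vyz$ and $\psi'=v'yz'$, where $z$ and $z'$ are distinct vertices outside $Q$. The four triangles
\[
vv'y,\qquad uvw,\qquad uyz,\qquad uv'z'
\]
are pairwise edge-disjoint and use only free edges and edges of $Q,\psi,\psi'$. Putting them in place of $Q,\psi,\psi'$ increases $|\pset|$, again contrary to stability.
\end{proof}

\subsubsection*{Charge distribution}

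Split each $Q\in\pset_4$ into its three perfect matchings $M_0,M_1,M_2$. By Lemma~\ref{lem:forced}, we can number them so that $M_0$ contains all forced edges of $Q$. For $i=1,2$, let $C_i$ be the union of the $4$-cycles $M_0\cup M_i$ over all $Q\in\pset_4$. Then
\begin{equation}\label{eq:cycles}
\text{every soft edge lies in $C_1\cup C_2$, and every forced edge lies in $C_1\cap C_2$.}
\end{equation}
For each coned triangle, \emph{mark} two of its spokes, using as many soft spokes as possible. Either both marked spokes are soft, or one of them is forced. For $i=1,2$, let $F_i$ consist of
\begin{enumerate}
\item one copy of each hard edge;
\item for each $\psi\in\pset_3$ that has pages and is not coned, a second copy of their common base;
\item one copy of each edge of $C_i$;
\item one copy of each marked spoke that is not in $C_i$.
\end{enumerate}

\subsubsection*{Analysis}

We first check that $F_i(t)\ge2$ for every triangle $t$.
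\begin{itemize}
\item If $t$ has at least two hard edges, item~1 suffices.
\item If $t$ has no hard edge, it lies in some $Q\in\pset_4$ by Lemma~\ref{lem:exchange}(a). It then contains one edge from each perfect matching of $Q$, and so two edges of $C_i$.
\item Otherwise $t$ is a page of some $\psi\in\pset_3$. If $\psi$ is not coned, $F_i$ has two copies of the base of $t$. If $\psi$ is coned, $t$ contains two of its three spokes, and hence a marked one. Both this spoke and the base of $t$ are in $F_i$.
\end{itemize}

It remains to bound the sizes. Let $c$ be the number of coned triangles. In items~1--3, each coned triangle accounts for three elements and every other member of $\pset$ for at most four. So these items contribute at most $4|\pset|-c$ to each $F_i$.

We count item~4 for $F_1$ and $F_2$ together, using~\eqref{eq:cycles}. If both marked spokes of a coned triangle are soft, each of them is added to at most one of $F_1$ and $F_2$. If one is forced, that spoke is added to neither, and the other is added to at most both. Either way, the triangle accounts for at most two elements in total. Therefore
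\[
|F_1|+|F_2|\le 2\,(4|\pset|-c)+2c=8|\pset|,
\]
and the smaller of $F_1$ and $F_2$ has size at most $4|\pset|$. The constructions in this section and the previous one clearly take polynomial time. This completes the proof of Proposition~\ref{prop:orders}, and with it the proof of Theorem~\ref{thm:main}. \qed

\end{document}
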